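\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathbf B}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Laurent series in $\Bad(s,t)$ for all $\epsilon\leq t\leq 1/2$]{A pair of Laurent series which lies in $\Bad(s,t)$ for all $\epsilon\leq t\leq 1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
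Schmidt games show that countably many of the sets $\Bad(s,t)$ always have a common point, whereas a counterexample to Littlewood's conjecture would lie in all of them with a single constant. We consider the corresponding problem for Laurent series over a finite field. For every $\epsilon>0$ and in every characteristic, we construct a pair in $\F_q((X^{-1}))^2$, for suitable $q$, which lies in $\Bad(s,t)$ for every weight with $\epsilon\leq t\leq 1/2$, each time with the largest possible constant. In particular, this pair satisfies $|N|\,\|N\alpha\|\,\|N\beta\|\geq q^{-2}$ whenever $\|N\alpha\|\leq\|N\beta\|<q^{-1}|N|^{-\epsilon}$.
\end{abstract}
\maketitle

\section{Statement of results}

Let $q$ be a prime power, and write $R=\F_q[X]$, $\OO=\F_q[[X^{-1}]]$ and $K=\F_q((X^{-1}))$. For $f\in K$ let $|f|=q^{\deg f}$, and let $\|f\|$ be the distance from $f$ to $R$. A \emph{weight} is a pair $s,t\geq 0$ with $s+t=1$. Put
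\[
c_{s,t}(\alpha,\beta)=\inf_{N\in R\setminus\{0\}}\max\big(|N|^s\|N\alpha\|,\,|N|^t\|N\beta\|\big),
\]
and let $\Bad(s,t)$ be the set of $(\alpha,\beta)\in K^2$ for which this number is positive. Taking $N=1$ shows that $c_{s,t}(\alpha,\beta)\leq 1/q$ always.

Littlewood's conjecture over $K$ asserts that $\inf_{N\neq0}|N|\,\|N\alpha\|\,\|N\beta\|=0$ for every pair. A counterexample would lie in all the sets $\Bad(s,t)$, with $c_{s,t}$ bounded below. The same observation over $\R$ motivated Schmidt's conjecture that $\Bad(\frac13,\frac23)$ meets $\Bad(\frac23,\frac13)$, which was proved by Badziahin, Pollington and Velani \cite{BPV}. An \cite{An} then showed that the real sets $\Bad(s,t)$ are winning, and Nesharim and Simmons \cite{NS} that they are hyperplane absolute winning. The last result now holds for vectors of any dimension \cite{BNY} and for matrices \cite{Wu}. These theorems handle countably many weights at a time, with no uniformity in the constants. An interval of weights is a different matter: it follows from the work of Einsiedler, Katok and Lindenstrauss \cite{EKL} that the real pairs which are uniformly badly approximable for an interval of weights form a set of Hausdorff dimension zero.

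Over fields of Laurent series, Littlewood's conjecture is false when the field of constants is infinite \cite{DL,Baker}. It is open when the field of constants is finite; see \cite{AB}. We show that in the finite case a single pair can be badly approximable, with the best possible constant, for almost the entire range of weights with $s\geq t$.

\begin{theorem}\label{maintheorem}
Let $0<\epsilon\leq1/2$, and let $q>36/\epsilon$ be a prime power with $q\not\equiv5\pmod 6$. Then there exists $(\alpha,\beta)\in K^2$ such that
\[
c_{s,t}(\alpha,\beta)=1/q\qquad\text{for every weight $(s,t)$ with }\epsilon\leq t\leq 1/2 .
\]
In particular $\bigcap_{\epsilon\leq t\leq1/2}\Bad(1-t,t)\neq\emptyset$.
\end{theorem}

The congruence condition holds whenever $q$ is a square, so every characteristic is covered. In terms of Littlewood's product the theorem reads as follows. The constant $q^{-2}$ is the one given by Dirichlet's theorem.

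\begin{corollary}\label{corollarylittlewood}
The pair in Theorem \ref{maintheorem} satisfies
\[
|N|\,\|N\alpha\|\,\|N\beta\|\geq q^{-2}
\]
for every nonzero $N\in R$ such that $\|N\alpha\|\leq\|N\beta\|<q^{-1}|N|^{-\epsilon}$.
\end{corollary}

We deduce both statements from a result on simultaneous Pad\'e approximation. A pair of integers $m,n\geq0$ is a \emph{normal index} for $(\alpha,\beta)$ if no nonzero $N\in R$ satisfies
\[
|N|<q^{m+n},\qquad\|N\alpha\|<q^{-m},\qquad\|N\beta\|<q^{-n}.
\]
These conditions are $m+n$ linear equations in $m+n$ unknowns. So normality is the nonvanishing of one block Hankel determinant in the coefficients of $\alpha$ and $\beta$.

\begin{theorem}\label{theoremnormal}
Under the hypotheses of Theorem \ref{maintheorem}, there exists $(\alpha,\beta)\in K^2$ for which every index $(m,n)$ with $\epsilon m\leq n\leq m$ is normal.
\end{theorem}

The indices of size at most $T$ in this sector impose about $T^2$ conditions on $O(T)$ elements of a fixed finite field, so the coefficients cannot simply be chosen in general position. Instead we find an explicit nonvanishing condition which reproduces itself under the substitution $X\mapsto X^d$, followed by a fixed linear change of variables. Here $d=3$ in odd characteristic and $d=2$ in characteristic two. The substitution dilates the region in which the condition holds, and leaves a gap of bounded size at the tip of the sector. General position is used only to fill this gap.

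\begin{remark}
Theorem \ref{maintheorem} does not disprove Littlewood's conjecture over $K$. It says nothing about the weights with $t<\epsilon$, nor, for the same pair, about those with $t>1/2$. We also prove nothing here about real pairs.
\end{remark}

\begin{remark}
Several neighboring rigidity statements are known to fail. Adiceam, Nesharim and Lunnon \cite{ANL} disproved the $t$-adic Littlewood conjecture, which concerns a single series, in characteristic three. They did so by finding a substitution tiling in a table of Hankel determinants. Lai and Sprang \cite{LS} extended the result to all odd characteristics by a descent. The idea of combining a substitution with an obstruction in the constant field comes from these two papers, and the use of the Frobenius map in characteristic two goes back to Baum and Sweet \cite{BS}. Exceptional bounded orbits of diagonal groups have been constructed by Huang and Shi \cite{HS} in dimension four over function fields, and by Wang and Wei \cite{WW} for real symplectic groups. The only outside fact which our proof uses is the classical decomposition \eqref{birkhoff}.
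\end{remark}

\section{Preliminaries}

We first set up a planar picture for the indices. We then isolate the properties of a substitution which the proof needs, and construct substitutions having these properties. The language comes from the affine building of $\SL_3(K)$ (see \cite{AbramenkoBrown}), but everything we use is elementary.

\subsection{Boxes, triangles and chambers}
Coordinates are numbered $0,1,2$. We write $e_k$ for the standard basis, $e_k^*$ for the dual basis, and $E_{kl}$ for the matrix units. Let $G=\{g\in\GL_3(K):|\det g|=1\}$. For $a\in\Z^3$ and $j\in\Z$ define
\begin{gather*}
B(a)=\{v\in K^3:\deg v_k<a_k\text{ for }k=0,1,2\},\\
a(j)=\left(\left\lceil\tfrac j3\right\rceil,\left\lceil\tfrac{j-1}3\right\rceil,\left\lceil\tfrac{j-2}3\right\rceil\right),\qquad B_j=B(a(j)).
\end{gather*}
Thus $B_j$ has codimension one in $B_{j+1}$ over $\F_q$, and $B_{j+3}=XB_j$. The common stabilizer of the boxes $B_j$ is the group $I$ of matrices in $\GL_3(\OO)$ which are upper triangular modulo $X^{-1}$.

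The reduction theory of lattices over $R$ (see \cite{Mahler}) gives
\begin{equation}\label{birkhoff}
\GL_3(K)=\bigcup_{c\in\Z^3}\GL_3(\OO)\,\diag(X^{c_0},X^{c_1},X^{c_2})\,\GL_3(R).
\end{equation}
For $g\in G$ the exponents sum to zero, and $gR^3\cap B_0=0$ if and only if they are all nonnegative. Hence for $g\in G$,
\begin{equation}\label{perfect}
gR^3\cap B_0=0\iff g\in\GL_3(\OO)\GL_3(R)\iff K^3=gR^3\oplus B_0 .
\end{equation}

A \emph{chamber} is a sequence $(L_j)_{j\in\Z}=(gB_j)_{j\in\Z}$ with $g\in G$. The chambers having a given member $L_n=L$ correspond to the flags $L_{n+1}/L\subset L_{n+2}/L$ in the three-dimensional $\F_q$-space $XL/L$. We record such a flag as a pair $(v,\phi)$, where the vector $v$ spans the line and the linear form $\phi$ defines the plane.

The image of $\Z^3$ in the plane $\R^3/\R(1,1,1)$ is the vertex set of a tiling by the \emph{triangles}
\[
\Delta=[a,\;a+e_k,\;a-e_l],\qquad a\in\Z^3,\quad k\neq l.
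\]
As $b\in\Z^3$ runs over all representatives of the vertices of $\Delta$, the boxes $B(b)$, indexed by $b_0+b_1+b_2$, form a chamber $\BB(\Delta)$. If $XB(a)/B(a)$ is identified with $\F_q^3$ using the basis $X^{a_i}e_i$, then the flag of $\BB(\Delta)$ is $(e_k,e_l^*)$. The triangle $\Delta_0=[0,e_0,-e_2]$ has $\BB(\Delta_0)=(B_j)_j$.

Let $W\subset G$ be the group of matrices $w=\diag(X^{a_0},X^{a_1},X^{a_2})\sigma$, where $a_0+a_1+a_2=0$ and $\sigma$ is a permutation matrix. Such a $w$ acts on the plane by $p\mapsto a+\sigma p$. This action is transitive on triangles, and $\BB(w\Delta)=w\BB(\Delta)$.

\subsection{Substitution rules}
Suppose that $\Omega\subset G$ satisfies $I\Omega=\Omega$. We call a chamber \emph{good} if it equals $g^{-1}\BB(\Delta_0)$ for some $g\in\Omega$. We call a triangle $\Delta$ \emph{good for} $g\in G$ if the chamber $g^{-1}\BB(\Delta)$ is good. Thus for $w\in W$,
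\begin{equation}\label{goodtriangle}
w\Delta_0\text{ is good for }g\iff w^{-1}g\in\Omega .
\end{equation}
For a matrix or vector $g$ over $K$, we write $g(X^d)$ for the result of substituting $X^d$ for $X$ in its entries.

\begin{definition}\label{definitionrule}
A \emph{rule of degree $d\geq2$} consists of a set $\Omega\subset G$, a matrix $M\in G$ and a set $V\subset R^3$ with the following properties, where $g^\sharp=g(X^d)M$.
\begin{itemize}
\item[(R1)] $I\Omega=\Omega\subset\GL_3(\OO)\GL_3(R)$.
\item[(R2)] If $g\in\Omega$, then each of the $d^2$ triangles in $d\Delta_0$ is good for $g^\sharp$.
\item[(R3)] If $L$ is a member of a good chamber, then there is a polynomial $f(v,\phi)$ over $\F_q$, homogeneous in each of $v$ and $\phi$ and of total degree at most $6$, such that the chamber through $L$ with flag $(v,\phi)$ is good if and only if $f(v,\phi)\neq0$.
\item[(R4)] $M^{-1}v(X^d)\in V$ for all $v\in V$, and $g^{-1}e_2\in V$ for some $g\in\Omega$.
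\end{itemize}
\end{definition}

Given a rule, there are two ways of producing good triangles.

\begin{lemma}\label{lemmadilate}
If $\Delta$ is good for $g$, then every triangle in $d\Delta$ is good for $g^\sharp$. If $g^{-1}e_2\in V$, then $(g^\sharp)^{-1}e_2\in V$.
\end{lemma}
\begin{proof}
Write $\Delta=w\Delta_0$ with $w\in W$. The element $w(X^d)\in W$ maps $d\Delta_0$ onto $d\Delta$, and $(w^{-1}g)^\sharp=w(X^d)^{-1}g^\sharp$. So the first assertion follows from \eqref{goodtriangle} and (R2). The second is immediate from (R4).
\end{proof}

For $j\in\Z$ and $c\in\F_q$, let $\nu_j(c)=1+cX^jE_{01}$. Note that $\nu_j(c)$ fixes $e_2$.

\begin{lemma}\label{lemmamirror}
Let $\Delta$ be a triangle in the half-plane $a_0-a_1\geq j$ which is good for $g$.
\begin{itemize}
\item[(i)] $\Delta$ is good for $\nu_j(c)g$, for every $c\in\F_q$.
\item[(ii)] If $\Delta$ has a vertex on the line $a_0-a_1=j$, then its mirror image $\Delta'$ in this line is good for $\nu_j(c)g$, for all but at most $6$ values of $c\in\F_q$.
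\end{itemize}
\end{lemma}
\begin{proof}
The matrix $\nu_j(c)$ preserves $B(a)$ whenever $a_0-a_1\geq j$. This gives (i).

For (ii), write $\Delta=[a,a+e_k,a-e_l]$ with $a_0-a_1=j$. Then $k\in\{0,2\}$ and $l\in\{1,2\}$, and $\Delta'$ is obtained by interchanging $0$ and $1$ in $k$ and $l$. On $XB(a)/B(a)$ the matrix $\nu_j(c)$ acts as $1+cE_{01}$. So the chamber $\nu_j(c)^{-1}\BB(\Delta')$ has the flag $(v(c),\phi(c))$, where
\[
v(c)=\begin{cases}e_1-ce_0&k=0,\\ e_2&k=2,\end{cases}
\qquad
\phi(c)=\begin{cases}e_0^*+ce_1^*&l=1,\\ e_2^*&l=2.\end{cases}
\]
Apply (R3) to $L=g^{-1}B(a)$, using $g$ to identify $XL/L$ with $XB(a)/B(a)$. We find that $\Delta'$ is good for $\nu_j(c)g$ if and only if $f(v(c),\phi(c))\neq0$. This is a polynomial in $c$ of degree at most $6$. By homogeneity one of its coefficients is $\pm f(e_k,e_l^*)$, which is nonzero because $\Delta$ is good for $g$.
\end{proof}

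\subsection{A rule in odd characteristic}

\begin{lemma}\label{lemmaodd}
If $q\equiv1$ or $3\pmod 6$, then there is a rule of degree $3$.
\end{lemma}

\begin{proof}
Choose $\omega,\kappa\in\F_q$ such that $1+\omega+\omega^2=0$ and $-\kappa$ is not a square. (In characteristic three, $\omega=1$.)

Let $U$ be the group of matrices in $\SL_3(R)$ which are lower unitriangular modulo $X$. For $u\in U$, let $p_0$ and $p_1$ be the constant terms of $u_{10}$ and $u_{21}$, and let $p_2$ be the coefficient of $X$ in $u_{02}$. Then
\[
\chi(u)=p_0+p_1+p_2
\]
defines a homomorphism $U\to\F_q$. Since $I\cap U=\{1\}$, we may extend $\chi$ to the set $IU$ by $\chi(hu)=\chi(u)$. Define
\[
D=\begin{pmatrix}X&0&0\\0&1&0\\0&0&X^{-1}\end{pmatrix},\quad
F=\begin{pmatrix}0&0&1\\1&\omega^2&\omega\\0&-1&1\end{pmatrix},\quad
S=\begin{pmatrix}0&0&\kappa X\\0&1&0\\(\kappa X)^{-1}&0&0\end{pmatrix},
\]
and note that
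\[
F^{-1}=\begin{pmatrix}1&1&\omega^2\\1&0&-1\\1&0&0\end{pmatrix},\qquad S^{-1}=S.
\]
Our rule is
\[
\Omega=\{g\in IU:\chi(g)\neq0\},\qquad M=DFS,\qquad V=XR\times XR\times R .
\]
Property (R1) is clear.

\smallskip\noindent\emph{Proof of} (R4).
If $v\in V$, then $D^{-1}v(X^3)\in XR^3$. Hence $M^{-1}v(X^3)\in S(XR^3)\subset V$. The matrix $1+E_{10}$ lies in $\Omega$ and fixes $e_2\in V$.

\smallskip\noindent\emph{Proof of} (R3).
Let $C\in\GL_3(\F_q)$. Let $v=C^{-1}e_0$ be the first column of $C^{-1}$, and let $\phi=e_2^*C$ be the last row of $C$. If $C=bu$ with $b\in I$ and $u\in U$, then $u$ has entries in $R\cap\OO=\F_q$. So $C\in IU$ if and only if $C$ is the product of a constant upper triangular matrix $b$ and a constant lower unitriangular matrix $u$. This holds if and only if the lower right $1\times1$ and $2\times2$ minors of $C$ are nonzero, that is, if and only if $v_0\phi_2\neq0$. In that case $\phi=b_{22}(u_{20},u_{21},1)$ and $v=b_{00}^{-1}(1,-u_{10},*)$, so
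\begin{equation}\label{bigcell}
b_{00}=\frac1{v_0},\qquad b_{22}=\phi_2,\qquad\chi(C)=\frac{\phi_1}{\phi_2}-\frac{v_1}{v_0}.
\end{equation}

Let $\rho$ be the matrix with $\rho e_0=e_1$, $\rho e_1=e_2$ and $\rho e_2=Xe_0$. Since $\rho B_j=B_{j+1}$, it normalizes $I$. A matrix of determinant one lies in $U$ if and only if it sends each $\rho^je_0$ to a finite $\F_q$-linear combination $\rho^je_0+p_j\rho^{j+1}e_0+\cdots$, where the index of $p_j$ is read modulo $3$. So conjugation by $\rho$ also preserves $U$ and $\chi$.

Now a member of a good chamber has the form $L=u^{-1}B_n$ with $u\in U$. The chambers through $L$ are $(\rho^nC\rho^{-n}u)^{-1}\BB(\Delta_0)$ with $C\in\GL_3(\F_q)$. If $XL/L$ is identified with $\F_q^3$ using $\rho^{-n}u$, then this chamber has the flag $(v,\phi)$ defined above. It is good if and only if $C\in IU$ and $\chi(C)+\chi(u)\neq0$. By \eqref{bigcell} we can take
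\[
f(v,\phi)=v_0\phi_2\big(v_0\phi_1-v_1\phi_2+\chi(u)v_0\phi_2\big).
\]

\smallskip\noindent\emph{Proof of} (R2).
Let $g=hu\in\Omega$, with $h\in I$ and $u\in U$, and put $\xi=\chi(u)\neq0$. We have $3\Delta_0=\{a_0\geq a_1\geq a_2\geq a_0-3\}$, and $h(X^3)$ preserves the box $B(a)$ of every vertex $a$ in this region. So we may assume that $g=u$.

The center of $3\Delta_0$ is the vertex $z=(1,0,-1)$. The six triangles around it are
\[
\Delta_{kl}=[z,\;z+e_k,\;z-e_l]=D\sigma\Delta_0,\qquad\text{where }\sigma e_0=e_k,\ \sigma e_2=e_l .
\]
Here $l=k\pm1$, with indices read modulo $3$. The three remaining triangles, at the corners of $3\Delta_0$, are
\[
\Delta_k'=[z+e_k-e_{k+1},\;z+e_k,\;z-e_{k+1}]=D\sigma S_1\Delta_0 ,
\]
where $\sigma$ is the permutation belonging to $\Delta_{k,k+1}$, and $S_1\in W$ is the matrix $S$ with $\kappa$ replaced by $1$. Note that $IS_1=IS$. Put $g_{kl}=(D\sigma)^{-1}g^\sharp$. We will show that the matrices $g_{kl}$ and $Sg_{k,k+1}$ lie in $IU$, and that
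\begin{equation}\label{ninevalues}
\chi(g_{k,k-1})=\frac{\kappa^2}{\xi},\qquad
\chi(g_{k,k+1})=\frac{\omega^{k-1}\xi}{\kappa}+\frac{\kappa^2}{\xi},\qquad
\chi(Sg_{k,k+1})=\frac{\omega^{k-1}\xi}{\kappa}.
\end{equation}
The first and third values are nonzero. So is the second, because $\omega^{k-1}\xi^2$ is a square (as $\omega=\omega^4$) and $-\kappa^3$ is not. In view of \eqref{goodtriangle}, this will prove (R2).

The $(i,j)$ entry of $D^{-1}u(X^3)D$ is $X^{i-j}u_{ij}(X^3)$. So this matrix lies in $\SL_3(R)$ and is congruent to $1+XP$ modulo $X^2$, where $Pe_j=p_je_{j+1}$. Hence
\[
Y:=F^{-1}D^{-1}u(X^3)DF\equiv1+XQ\pmod{X^2},\qquad Q=F^{-1}PF,
\]
and $g_{kl}=CYS$ with $C=\sigma^{-1}F$. Multiplying out gives
\[
Q_{02}=p_0+p_1+p_2=\xi,\qquad Q_{01}=\omega p_1-p_2=-Q_{12}.
\]
For $r\in\F_q$ put $x_+(r)=1+rXE_{02}\in U$ and $x_-(r)=1+rX^{-1}E_{20}\in I$. Write $Y=x_+(\xi)Y'$. Then $Y'\equiv1+X(Q-\xi E_{02})$ modulo $X^2$, so $X^2$ divides $Y'_{02}$. It follows that $SY'S\in U$, and
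\[
\chi(SY'S)=\kappa^{-1}Q_{12}+\kappa^{-1}Q_{01}=0 .
\]
Since $g_{kl}=Cx_+(\xi)S\cdot SY'S$, we may replace $g_{kl}$ by $Cx_+(\xi)S$ in proving \eqref{ninevalues}.

For $r\neq0$, a calculation with $2\times2$ matrices gives
\begin{equation}\label{sl2}
x_+(r)S=Sx_-(r/\kappa^2)=x_-(1/r)\,\delta(r)\,x_+(\kappa^2/r),
\end{equation}
where $\delta(r)=\diag(r/\kappa,\,1,\,-\kappa/r)$. Therefore
\begin{equation}\label{threefactors}
Cx_+(\xi)S=\big(Cx_-(1/\xi)C^{-1}\big)\cdot C\delta(\xi)\cdot x_+(\kappa^2/\xi).
\end{equation}
The first factor is congruent to $1$ modulo $X^{-1}$, so it lies in $I$. We apply \eqref{bigcell} to the constant matrix $C\delta(\xi)$. Its vectors $v$ and $\phi$ satisfy
\[
v_0=\frac\kappa\xi(F^{-1})_{0k},\qquad v_1=(F^{-1})_{1k},\qquad\phi_1=F_{l1},\qquad\phi_2=-\frac\kappa\xi F_{l2}.
\]
In particular $v_0\phi_2\neq0$. Setting $(\theta_0,\theta_1,\theta_2)=(0,\omega,-1)$, we have $F_{l1}/F_{l2}=\theta_l$ and $(F^{-1})_{1k}/(F^{-1})_{0k}=-\theta_{k-1}$. Thus
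\[
\chi(C\delta(\xi))=\frac\xi\kappa(\theta_{k-1}-\theta_l).
\]
Since $\theta_{k-1}-\theta_{k+1}=\omega^{k-1}$, the first two formulas in \eqref{ninevalues} follow from \eqref{threefactors}.

For the third, write the matrix \eqref{threefactors} as $h_1u_1$ with $h_1\in I$ and $u_1\in U$. Then
\[
h_1=\big(1+(\xi X)^{-1}CE_{20}C^{-1}\big)b,
\]
where $b$ is the upper triangular factor of $C\delta(\xi)$. Let $\eta$ be the coefficient of $X^{-1}$ in $(h_1)_{20}$, divided by $b_{22}$. By \eqref{bigcell},
\[
\eta=\frac{F_{l2}(F^{-1})_{0k}}{\xi}\cdot\frac{b_{00}}{b_{22}}=\frac{F_{l2}(F^{-1})_{0k}}{\xi\,v_0\phi_2}=-\frac{\xi}{\kappa^2}.
\]
The matrix $h_2=h_1x_-(-\eta)\in I$ has $(h_2)_{20}\in X^{-2}\OO$, and so $Sh_2S\in I$. Now
\[
Sh_1u_1=(Sh_2S)\cdot Sx_-(\eta)\cdot u_1 .
\]
By \eqref{sl2} with $r=-\xi$, this matrix lies in $IU$, and its value under $\chi$ is $\chi(u_1)-\kappa^2/\xi$. For $l=k+1$ this is the third formula in \eqref{ninevalues}.
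\end{proof}

\subsection{A rule in characteristic two}

\begin{lemma}\label{lemmaeven}
If $q\geq4$ is even, then there is a rule of degree $2$.
\end{lemma}

\begin{proof}
Let $R'=\F_q[X,X^{-1},(X+1)^{-1}]$. For $v\in(R')^3$ put
\[
\mu_0(v)=\min_k\big(3\ord_Xv_k+(k-1)\big),\qquad\mu_1(v)=\min_k\big(3\ord_{X+1}v_k-(k-1)\big).
\]
For $i,j\in\Z$ let
\begin{align*}
\Lambda(i,j)&=\{v\in(R')^3:\mu_0(v)\geq i-1,\ \mu_1(v)\geq j-1\}\\
&=\bigoplus_{k=0}^2X^{\lceil(i-k)/3\rceil}(X+1)^{\lceil(j+k-2)/3\rceil}R\,e_k .
\end{align*}
Thus $\Lambda(0,0)=R^3$, and the degrees of the three generators of $\Lambda(i,j)$ sum to $i+j$. Adding $3$ to $i$ or to $j$ multiplies $\Lambda(i,j)$ by $X$ or by $X+1$ respectively. With $T=X/(X+1)$, our rule is
\begin{gather*}
\Omega=\{g\in G:g\Lambda(i,j)\cap B_{i+j}=0\text{ for all }i,j\in\Z\},\\
M=\begin{pmatrix}0&0&T\\0&1&0\\T^{-1}&0&0\end{pmatrix},\qquad V=\Lambda(1,1).
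\end{gather*}
A chamber $(L_n)_n$ is good if and only if $\Lambda(i,j)\cap L_{i+j}=0$ for all $i,j$, and this condition depends only on $i$ and $j$ modulo $3$. Property (R1) follows from \eqref{perfect}. After diagonal changes of coordinates, \eqref{perfect} also shows that $K^3=\Lambda(i,j)\oplus L_{i+j}$ for a good chamber. Hence
\begin{equation}\label{dimension}
\dim_{\F_q}\big(\Lambda(i,j)\cap L_n\big)=\max(0,n-i-j).
\end{equation}

\smallskip\noindent\emph{Proof of} (R3).
Let $L=L_n$ be a member of a good chamber, and consider the chamber through $L$ with flag $(v,\phi)$. The three conditions with $i+j=n$ hold automatically. If $i+j=n+1$, then by \eqref{dimension} the space $\Lambda(i,j)\cap XL$ maps isomorphically onto a plane in $XL/L$, and the condition is that $v$ lies outside this plane. If $i+j=n+2$, then it maps isomorphically onto a line, and the condition is that $\phi$ does not vanish on this line. So we can take $f$ to be a product of three linear forms in $v$ and three linear forms in $\phi$.

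\smallskip\noindent\emph{Proof of} (R2).
Let $v\in(R')^3$. Since $(X+1)^2=X^2+1$, there are vectors $y_0,y_1,y_\infty\in(R')^3$ with $y_0+y_1+y_\infty=0$ and
\[
Mv=y_0(X^2)+Xy_\infty(X^2)=y_1(X^2)+(X+1)y_\infty(X^2).
\]
From the form of $M$ we have
\begin{align*}
\mu_0(v)&=\min_k\big(3\ord_X(Mv)_k+2(k-1)\big),\\
\mu_1(v)&=\min_k\big(3\ord_{X+1}(Mv)_k-2(k-1)\big).
\end{align*}
Terms of even and odd order cannot cancel, so
\begin{equation}\label{valuations}
\mu_p(v)=\min\big(2\mu_p(y_p),\,2\mu_p(y_\infty)+3\big)\qquad(p=0,1).
\end{equation}

Now let $g\in\Omega$, and write $H(i,j,n)=\Lambda(i,j)\cap g^{-1}B_n$, so that $H(i,j,i+j)=0$. The six vertices in $2\Delta_0$ are represented by the points $a=a(m^+)+a(m^-)$ with $0\leq m\leq5$, where $m^+=\lceil m/2\rceil$ and $m^-=\lfloor m/2\rfloor$. So we must show that if $i+j=m$, $v\in\Lambda(i,j)$ and $g^\sharp v\in B(a)$, then $v=0$.

Since $g^\sharp v=(gy_0)(X^2)+X(gy_\infty)(X^2)$, we have $gy_0\in B_{m^+}$ and $gy_\infty\in B_{m^-}$. Put $i^+=\lfloor i/2\rfloor+1$ and $i^-=\lceil i/2\rceil-1$, and define $j^\pm$ in the same way. Then \eqref{valuations} gives
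\[
y_0\in H(i^+,j^-,m^+),\qquad y_1\in H(i^-,j^+,m^+),\qquad y_\infty\in H(i^-,j^-,m^-).
\]
There are three cases.
\begin{itemize}
\item If $i\equiv j\pmod2$, then $i^++j^-=i^-+j^+=m^+$, so $y_0=y_1=0$.
\item If $i$ is even and $j$ is odd, then $i^++j^-=m^+$, so $y_0=0$. Hence $y_1=y_\infty$ lies in $H(i^-,j^+,m^-)$, which is zero because $i^-+j^+=m^-$.
\item If $i$ is odd and $j$ is even, then in the same way $y_1=0$, and $y_0=y_\infty$ lies in $H(i^+,j^-,m^-)=0$.
\end{itemize}
In each case $v=0$.

\smallskip\noindent\emph{Proof of} (R4).
If $v=M^{-1}y(X^2)$ with $y\in V$, then $y_0=y_1=y$ and $y_\infty=0$. So $\mu_p(v)=2\mu_p(y)\geq0$ by \eqref{valuations}, and $v\in V$.

When $i+j=0$, $1$ or $2$, the generators of $\Lambda(i,j)$ have degrees $(0,0,0)$, $(0,0,1)$ or $(0,1,1)$ respectively, in some order. So $\Lambda(i,j)\cap B_0=0$ in all three cases. In the last two, $\Lambda(i,j)\cap XB_0$ maps onto a coordinate plane and a coordinate line of $XB_0/B_0$ respectively. Hence a chamber through $B_0$ is good as soon as all coordinates of its flag $(v,\phi)$ are nonzero. Take $v=(1,1,1)$ and $\phi=(1,c,1+c)$ with $c\in\F_q\setminus\F_2$. Choose $g\in\GL_3(\F_q)$ with $g^{-1}e_0=v$, $g^{-1}e_1\in\ker\phi$ and $g^{-1}e_2=e_1$, which is possible as $\phi(e_1)\neq0$. Then $g\in\Omega$ and $g^{-1}e_2\in V$.
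\end{proof}

\section{Proofs of Theorems \ref{maintheorem} and \ref{theoremnormal}}

\begin{proof}[Proof of Theorem \ref{theoremnormal}]
By Lemmas \ref{lemmaodd} and \ref{lemmaeven} there is a rule of degree $d\in\{2,3\}$. Put
\[
J_0=2\left\lceil\frac1{2\epsilon}\right\rceil,\qquad J=dJ_0 .
\]
Both numbers are even, $\epsilon J_0\geq1$, and $6J\leq36/\epsilon<q$.

We use the coordinates
\[
x=a_0-a_1,\qquad y=a_0+a_1-2a_2
\]
on the plane. The vertices of the tiling are then the integer points with $x\equiv y\pmod2$. For $j,k\in\Z$, the strip $j\leq x\leq j+1$ contains exactly one triangle $\Delta(j,k)$ whose vertices have $y$-coordinates $k-1$, $k$, $k+1$. We have $\Delta_0=\Delta(0,1)$, and the mirror image of $\Delta(j,k)$ in the line $x=j$ is $\Delta(j-1,k)$.

By \emph{column $j$} we mean the union of the triangles $\Delta(j,k)$ with $1\leq k\leq J$. We call it good for $g$ if all these triangles are. Column $j$ contains the rectangle $[j,j+1]\times[1,J]$. If $j$ is even, then its lower edge joins $(j,0)$ to $(j+1,1)$. So for even $j$,
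\begin{equation}\label{column}
Z_j(J)\subset\text{column }j\subset Z_j(J+1),
\end{equation}
where $Z_j(r)=\{(x,y):j\leq x\leq j+1,\ x-j\leq y\leq r\}$.

Call $g\in G$ \emph{admissible} if $g^{-1}e_2\in V$ and columns $0,1,\dots,J$ are good for $g$.

\begin{claim}\label{claimfill}
Suppose that $g^{-1}e_2\in V$ and that column $J$ is good for $g$. Then there is an admissible $g'$ such that every triangle in the half-plane $x\geq J$ which is good for $g$ is good for $g'$.
\end{claim}
\begin{proof}
For $j=J,J-1,\dots,1$ in turn, we multiply the current matrix on the left by some $\nu_j(c)$. This does not change the preimage of $e_2$. By Lemma \ref{lemmamirror}(i), good triangles in the half-plane $x\geq j$ remain good. If column $j$ is good, then by Lemma \ref{lemmamirror}(ii) column $j-1$ becomes good for all but at most $6J<q$ values of $c$.
\end{proof}

Let $\Pi=[J_0,J]\times[1,J]$.

\begin{claim}\label{claiminductive}
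For every $r\geq0$ there is an admissible $g_r$ such that the rectangles $\Pi,d\Pi,\dots,d^r\Pi$ are covered by triangles which lie in the half-plane $x\geq J_0$ and are good for $g_r$.
\end{claim}
\begin{proof}
The assertion about $\Pi$ holds for every admissible matrix. So for $r=0$ we need only find one such matrix. Start with the matrix given by (R4), and apply $\sharp$ to it $\ell$ times. By Lemma \ref{lemmadilate} we obtain $g$ such that $g^{-1}e_2\in V$ and every triangle in $d^\ell\Delta_0$ is good for $g$. The vertices of $d^\ell\Delta_0$ are $(0,0)$, $(d^\ell,d^\ell)$ and $(0,2d^\ell)$. So by \eqref{column}, column $0$ is good for $g$ if $\ell$ is large. The element $w=\diag(X^{J/2},X^{-J/2},1)\in W$ fixes $e_2$ and translates the plane by $(J,0)$. Hence Claim \ref{claimfill} applies to $wg$, and gives $g_0$.

Now suppose that $g_r$ has been constructed. Column $J_0$ is good for $g_r$. By \eqref{column}, its dilate by $d$ contains
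\[
\{(x,y):J\leq x\leq J+d,\ x-J\leq y\leq dJ\},
\]
and therefore contains column $J$. By Lemma \ref{lemmadilate}, the matrix $g_r^\sharp$ satisfies the hypotheses of Claim \ref{claimfill}. By the same lemma, the rectangles $d\Pi,\dots,d^{r+1}\Pi$ are covered by triangles which lie in the half-plane $x\geq J$ and are good for $g_r^\sharp$. So applying Claim \ref{claimfill} to $g_r^\sharp$ gives $g_{r+1}$.
\end{proof}

Fix $r$, and let $(m,n)\neq(0,0)$ be an index with
\begin{equation}\label{indices}
\epsilon m\leq n\leq m,\qquad 2m+n\leq d^rJ .
\end{equation}
The vertex $a=(m+n,-m,-n)$ has coordinates $x=2m+n$ and $y=3n$, so $y\geq1$ and $\epsilon x\leq y\leq x$. If $x\leq J$, then $a$ lies in one of the columns $0,\dots,J$. Otherwise there is $1\leq i\leq r$ with $J_0\leq x/d^i\leq J$. Then $1\leq\epsilon J_0\leq y/d^i\leq J$, so $a\in d^i\Pi$. In both cases $a$ is a vertex of a triangle which is good for $g_r$. As $a_0+a_1+a_2=0$, it follows that $g_r^{-1}B(a)=g^{-1}B_0$ for some $g\in\Omega$. By (R1) and \eqref{perfect},
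\begin{equation}\label{emptybox}
g_rR^3\cap B(a)=0 .
\end{equation}

It remains to extract a pair of series from $g_r$. Since $\Delta_0$ is good for $g_r$, we have $g_r\in\Omega$. By (R1), $g_rR^3=hR^3$ for some $h\in\GL_3(\OO)$. Multiplying $h$ on the right by a constant matrix, we may assume that $h\equiv1$ modulo $X^{-1}$. Since $g_r^{-1}e_2\in V\subset R^3$, the vector $h^{-1}e_2$ lies in $R^3\cap\OO^3=\F_q^3$. It is congruent to $e_2$, so $he_2=e_2$. Put
\[
\alpha_r=\frac{h_{10}}{h_{11}},\qquad\beta_r=h_{20}-\alpha_rh_{21}.
\]
Both series lie in $X^{-1}\OO$, and
\[
h=\begin{pmatrix}h_{00}-\alpha_rh_{01}&h_{01}&0\\0&h_{11}&0\\0&h_{21}&1\end{pmatrix}
\begin{pmatrix}1&0&0\\\alpha_r&1&0\\\beta_r&0&1\end{pmatrix}.
\]
The first factor lies in $\GL_3(\OO)$. It preserves $B(a)$, because $a_1\leq a_0$ and $a_1\leq a_2$; the second inequality is where we need $n\leq m$. So by \eqref{emptybox}, no nonzero $(N,P_1,P_2)\in R^3$ satisfies
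\[
\deg N<m+n,\qquad\deg(N\alpha_r+P_1)<-m,\qquad\deg(N\beta_r+P_2)<-n .
\]
Thus every index satisfying \eqref{indices} is normal for $(\alpha_r,\beta_r)$. The index $(0,0)$ is trivially normal.

The space $(X^{-1}\OO)^2$ is compact, and the normality of a given index depends on only finitely many coefficients. Hence any limit point $(\alpha,\beta)$ of the sequence $(\alpha_r,\beta_r)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Let $(\alpha,\beta)$ be as in Theorem \ref{theoremnormal}. Let $(s,t)$ be a weight with $\epsilon\leq t\leq1/2$, and let $N\in R$ have degree $\ell\geq0$. If $\ell=0$, then the normality of $(1,1)$ gives $\max(\|N\alpha\|,\|N\beta\|)\geq1/q$. If $\ell\geq1$, put
\[
n=\lceil t\ell\rceil,\qquad m=\ell+1-n=\lfloor s\ell\rfloor+1 .
\]
Then $n\leq m\leq\ell$ and $n\geq\epsilon\ell\geq\epsilon m$, so $(m,n)$ is normal. Since $|N|<q^{m+n}$, we have
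\[
\|N\alpha\|\geq q^{-m}\geq q^{-1}|N|^{-s}\qquad\text{or}\qquad\|N\beta\|\geq q^{-n}\geq q^{-1}|N|^{-t}.
\]
Hence $c_{s,t}(\alpha,\beta)\geq1/q$. The opposite inequality holds for every pair.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollarylittlewood}]
Put $f_1(t)=|N|^{1-t}\|N\alpha\|$ and $f_2(t)=|N|^t\|N\beta\|$, so that $\max(f_1,f_2)\geq1/q$ on $[\epsilon,1/2]$. By hypothesis $f_2(\epsilon)<1/q$ and $f_1(1/2)\leq f_2(1/2)$, so $f_2(1/2)\geq1/q$. Let $t_0\in(\epsilon,1/2]$ be the least number with $f_2(t_0)=1/q$. Then $f_1\geq1/q$ on $[\epsilon,t_0)$, and hence also at $t_0$. Therefore
\[
|N|\,\|N\alpha\|\,\|N\beta\|=f_1(t_0)f_2(t_0)\geq q^{-2}.\qedhere
\]
\end{proof}

\end{document}
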